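# The positive Hermitian curvature flow on arbitrary complex Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every immortal left-invariant solution of the positive Hermitian curvature flow on a complex Lie group converges, suitably normalised, to a single soliton. We prove that every finite-time singularity is of Type I, and we classify all expanding and steady solitons. We also obtain shrinking solitons as blow-up limits for a large class of non-solvable groups. In particular, every left-invariant solution in complex dimension at most seven converges to a soliton.

## 1. Introduction

Let $G$ be a simply connected complex Lie group of dimension $n$, with Lie algebra $\mathfrak g$ and bracket $\mu:\Lambda^2\mathfrak g\to\mathfrak g$. On left-invariant Hermitian metrics, the positive Hermitian curvature flow is [S1, §2]
$$\dot g=-\Theta(g)=-g(P\cdot,\cdot),\qquad P=\mu\mu^* .$$
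Let $[0,T)$ be the maximal interval of existence, and put $R(t)=\operatorname{tr}P=|\mu|_{g_t}^2$. Up to a dimensional constant, $R$ bounds the Riemannian curvature and the squared norm of the torsion.

The inverse metric is $B=\sum e_i\otimes\bar e_i\in\mathfrak g\otimes\bar{\mathfrak g}$, where $(e_i)$ is a unitary basis. Define a commutative product by $(x\otimes\bar y)*(z\otimes\bar w)=[x,z]\otimes\overline{[y,w]}$. The flow becomes Ustinovskiy's equation
$$\dot B=\tfrac12B*B,\qquad\text{equivalently}\qquad \frac d{dt}|\xi|_t^2=|d\xi|_t^2\quad(\xi\in\mathfrak g^*),\tag{1}$$
where $d\xi=-\xi\circ\mu$.

A *soliton* satisfies $\Theta(g)=\lambda g+\mathcal L_Zg$ for a real holomorphic vector field $Z$. It is expanding, steady or shrinking according as $\lambda<0$, $\lambda=0$ or $\lambda>0$. If $P=\lambda I+D+D^*$ for a derivation $D$, then $g$ is a soliton. It is *algebraic* if $P-\lambda I$ is a derivation.

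A family of metric Lie algebras *converges* if its structure constants converge in suitable unitary frames. This implies smooth convergence of the metrics in exponential coordinates near the identity. For solvable groups it implies Cheeger–Gromov convergence through biholomorphisms (§2).

### Previous results

The following account is from memory.

* Ustinovskiy [U] derived (1). He showed that $T=\infty$ exactly for solvable $\mathfrak g$, and that $B$ grows polynomially exactly for nilpotent $\mathfrak g$.
* Pujia [P] proved subconvergence to solitons on 2-step nilpotent groups.
* Stanfield [S1] proved convergence to a soliton along *some* sequence of times on nilpotent groups, and showed that nilpotent solitons are algebraic. He also settled convergence and classified solitons on almost-abelian groups.
* Stanfield [S2] showed that the canonical static metric on $\mathrm{SL}_m(\mathbb C)$, $m\ge3$, is unstable, and constructed non-algebraic shrinking solitons.

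I know of no convergence theorem for general solvable groups, no classification of solitons even for nilpotent groups, and no general bound on the blow-up rate.

### New results

Write $\mathfrak g^1=\mathfrak g$, $\mathfrak g^{k+1}=[\mathfrak g,\mathfrak g^k]$ and $\operatorname{gr}\mathfrak g=\bigoplus\mathfrak g^k/\mathfrak g^{k+1}$.

**Theorem A (all immortal solutions).** *Let $\mathfrak g$ be solvable and let $g_0$ be any left-invariant Hermitian metric.*

1. *If $\mathfrak g$ is nilpotent, then $t^{-1}g_t$ converges to an expanding algebraic soliton on $\operatorname{gr}\mathfrak g$. The limit depends only on the metric induced by $g_0$ on $\mathfrak g/[\mathfrak g,\mathfrak g]$.*
2. *Otherwise $g_t$ converges to a non-flat steady algebraic soliton.*

*No subsequence is needed, and the structure constants converge at rate $O(t^{-1/2})$.*

**Theorem B (all singularities are of Type I).** *There is a constant $C_n$, depending only on $n$, such that every left-invariant solution on every $n$-dimensional complex Lie group satisfies*
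$$\frac1{T-t}\le R(t)\le C_n\Big(R(0)+\frac1{T-t}\Big).$$

This also gives a Type I bound for Ustinovskiy's induced metrics on all complex homogeneous manifolds, including flag manifolds (Corollary 9).

**Theorem C (blow-up limits).** *Let $\mathfrak g$ be non-solvable.*

1. *If every simple quotient of $\mathfrak g$ is $\mathfrak{sl}_2(\mathbb C)$, then for every $g_0$ the metrics $(T-t)^{-1}g_t$ converge to a non-flat shrinking soliton. This hypothesis always holds when $n\le7$.*
2. *Suppose that, on each simple factor of $\mathfrak g/\operatorname{rad}\mathfrak g$, the quotient metric of $g_0$ is the Hermitian extension of an inner product on some compact real form. Then $(T-t_k)^{-1}g_{t_k}$ converges to a non-flat shrinking soliton along some sequence $t_k\to T$.*

A *Carnot grading* is a grading $\mathfrak g=\bigoplus_{k\ge1}V_k$ with $[V_1,V_k]=V_{k+1}$.

A *paraboloid grading* consists of an abelian subalgebra $\mathfrak a$ with a Hermitian inner product, together with a decomposition
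$$\mathfrak g=\mathfrak a\oplus\mathfrak n,\qquad \mathfrak n=\bigoplus\mathfrak n_{\alpha,p}\qquad(\alpha\in\mathfrak a^*,\ p>0,\ p\ge|\alpha|^2),$$
such that $\mathfrak a$ acts on $\mathfrak n_{\alpha,p}$ by the character $\alpha$, and
$$[\mathfrak n_{\alpha,p},\mathfrak n_{\beta,q}]\subset\mathfrak n_{\alpha+\beta,p+q},\qquad[\mathfrak n,\mathfrak n]=\bigoplus_{p>|\alpha|^2}\mathfrak n_{\alpha,p}.$$

**Theorem D (all non-shrinking solitons).** *Let $\mathfrak g$ be any complex Lie algebra.*

1. *Every left-invariant expanding or steady soliton is algebraic.*

2. *Expanding solitons exist if and only if $\mathfrak g$ has a Carnot grading. Those with $\lambda=-1$ are exactly the sums $B=\sum B_k$, where $B_1$ is any positive definite tensor on the first layer of a Carnot grading and*
$$(k-1)B_k=\tfrac12\sum_{i+j=k}B_i*B_j.\tag{2}$$
*Modulo automorphisms, they correspond bijectively to the $\operatorname{Aut}(\mathfrak g)$-orbits of Hermitian inner products on $\mathfrak g/[\mathfrak g,\mathfrak g]$.*

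3. *Steady solitons exist if and only if $\mathfrak g$ has a paraboloid grading. They are exactly the sums $B=B_{\mathfrak a}+\sum B_{\alpha,p}$ associated with such gradings, where $B_{\mathfrak a}$ is the inverse metric of $\mathfrak a$, $B_{\alpha,p}$ is any positive definite tensor on $\mathfrak n_{\alpha,p}$ if $p=|\alpha|^2$, and otherwise*
$$(p-|\alpha|^2)B_{\alpha,p}=\tfrac12\sum_{\beta,\ 0<q<p}B_{\beta,q}*B_{\alpha-\beta,p-q}.\tag{3}$$

Theorems A and B are counterparts of the theorems of Böhm–Lafuente [BL] and Böhm [B] for homogeneous Ricci flow.

**What is not proved.** If $\mathfrak g$ has a simple quotient of rank at least two and $g_0$ is arbitrary, Theorem B gives non-flat blow-up limits. I do not prove that these limits are solitons.

## 2. Frames

We use Lauret's method of varying brackets [L]. Let $u_t:\mathbb C^n\to(\mathfrak g,g_t)$ be a smooth unitary frame. Put $\mu_t=u_t^{-1}[u_t\cdot,u_t\cdot]$ and $P_t=\mu_t\mu_t^*$. In a fixed basis of $\mathfrak g$ we have $B=uu^*$ and $\dot B=uP_tu^*$. Hence $R=(\log\det B)'$, and $A=u^{-1}\dot u$ satisfies
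$$A+A^*=P_t,\qquad\dot\mu_t=-\pi(A)\mu_t,\tag{4}$$
where $\pi(A)\nu=A\nu-\nu(A\cdot,\cdot)-\nu(\cdot,A\cdot)$. We use two frames.

* The *parallel frame* has $A=\frac12P_t$.
* The *triangular frame* has $u$ lower triangular with positive diagonal. Then $A=P_t^\triangle$, the lower triangular part of $P_t$ with its diagonal halved.

In either frame, (4) is an autonomous cubic ODE. Solutions are therefore real analytic, satisfy $|\dot R|\le C_nR^2$, and continue in either time direction while $R$ stays bounded. The rescaled solution $cg_{t/c}$ has brackets $c^{-1/2}\mu_{t/c}$.

Let $\Delta_1,\dots,\Delta_n$ be the leading principal minors of $B$, and put $\Delta_0=1$. Then $B=L\operatorname{diag}(\Delta_k/\Delta_{k-1})L^*$, where $L$ is unipotent and its entries are minors of $B$ divided by the $\Delta_k$. So each structure constant in the triangular frame has the form
$$(\text{a polynomial in the entries of }B)\cdot\prod_k\Delta_k^{-N_k/2},\qquad N_k\in\mathbb Z.\tag{5}$$

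Finally, consider a convergent family of solvable metric Lie algebras. By Lie's theorem, choose unitary frames adapted to flags of ideals. The map $z\mapsto\exp(z_1e_1)\cdots\exp(z_ne_n)$ is then a biholomorphism from $\mathbb C^n$ onto the simply connected group. In these coordinates the Maurer–Cartan form is an entire function of $z$ and the structure constants. Every sequence in the family has a subsequence whose adapted structure constants converge, always to the same metric Lie algebra up to isomorphism. This gives Cheeger–Gromov convergence of the whole family.

## 3. Positivity and a Harnack inequality

For a nonnegative tensor $C=\sum x_i\otimes\bar x_i$, put $\operatorname{supp}C=\operatorname{span}\{x_i\}$. If $C,C'\ge0$, then $C*C'\ge0$ and
$$\operatorname{supp}(C*C')=[\operatorname{supp}C,\operatorname{supp}C'],\qquad\operatorname{supp}(C+C')=\operatorname{supp}C+\operatorname{supp}C'.$$
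The next expansion is analogous to Wild's sum for the Boltzmann equation.

**Lemma 1.** *We have $B(t)=\sum_{k\ge1}t^{k-1}B_k$, where $B_1=B(0)$ and the $B_k$ satisfy (2). Each $B_k$ is nonnegative with support $\mathfrak g^k$. The radius of convergence is $T$.*

*Proof.* Equation (1) gives (2) for the Taylor coefficients. Positivity and the statement about supports follow by induction. Applying this at every initial time shows that all derivatives of $B$ are nonnegative on $[0,T)$. By Taylor's formula, the partial sums are at most $B(t)$, so the series converges on $[0,T)$. Conversely, for $t\ge0$ within its radius of convergence, the series is a positive definite solution of (1). ∎

The following inequality, and its use to detect solitons, parallel Hamilton's Harnack estimate for Ricci flow [H].

**Proposition 2.** *In the parallel frame, $\dfrac d{dt}(tP_t)\ge0$ for $0<t<T$.*

*Proof.* Put $\partial=t\,d/dt$. By Lemma 1,
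$$\begin{pmatrix}B&\partial B\\ \partial B&\partial^2B\end{pmatrix}=\sum_{k\ge0}t^k\begin{pmatrix}1&k\\k&k^2\end{pmatrix}\otimes B_{k+1}\ge0.$$
In the parallel frame, $\dot B=uPu^*$ and $\ddot B=u(\dot P+P^2)u^*$. Hence
$$\begin{pmatrix}I&tP\\tP&tP+t^2\dot P+t^2P^2\end{pmatrix}\ge0.$$
Its Schur complement $tP+t^2\dot P$ is therefore nonnegative. ∎

**Proposition 3.** *Suppose $\lambda\le0$ and $R(t)=R(0)/(1-\lambda t)$ near $t=0$. Then $P_0-\lambda I$ is a derivation.*

*Proof.* By analyticity and the continuation criterion, the solution exists and the formula holds on $(a,\infty)$. Here $a=1/\lambda$ if $\lambda<0$, and $a=-\infty$ if $\lambda=0$.

Apply Proposition 2 with initial times decreasing to $a$. It follows that $(1-\lambda t)P_t$ is nondecreasing. Its trace is constant, so it is constant. Thus
$$\mu_t=e^{-s\pi(P_0)/2}\mu_0,\qquad|\mu_t|^2=e^{\lambda s}|\mu_0|^2,\qquad s=\int_0^t\frac{dt'}{1-\lambda t'}.$$
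Expanding $\mu_0$ in eigenvectors of the self-adjoint operator $\pi(P_0)$ gives $\pi(P_0)\mu_0=-\lambda\mu_0$. Since $\pi(I)\mu_0=-\mu_0$, we obtain $\pi(P_0-\lambda I)\mu_0=0$. ∎

**Proof of Theorem D(1).** Near the identity and for small $t$, a soliton generates a solution $(1-\lambda t)\phi_t^*g$, with $\phi_t$ local biholomorphisms. This solution has $\operatorname{tr}\Theta=R(0)/(1-\lambda t)$. The flow equation determines all time derivatives at $t=0$ from the initial metric. So the function $R(t)$ of the invariant solution has the same Taylor series. It is analytic, and Proposition 3 applies. ∎

## 4. Nilpotent groups and expanding solitons

**Proof of Theorem A(1).** Choose complements $\mathfrak g^k=V_k\oplus\mathfrak g^{k+1}$, and let $\delta_t$ act on $V_k$ by $t^{k/2}$. These are the dilations familiar from Pansu's description of asymptotic cones. Then
$$\delta_t^{-1}[\delta_t\cdot,\delta_t\cdot]=[\cdot,\cdot]_{\operatorname{gr}}+O(t^{-1/2}).$$

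Let $\hat B_k$ be the $V_k\otimes\bar V_k$ component of $B_k$. It is positive definite on $V_k$, because $\operatorname{supp}B_k=\mathfrak g^k$. The inverse of $t^{-1}g_t$ is the finite sum $\sum t^kB_k$, and
$$(\delta_t^{-1}\otimes\bar\delta_t^{-1})\sum t^kB_k=\hat B+O(t^{-1/2}),\qquad\hat B=\sum\hat B_k.$$
This proves convergence to $(\operatorname{gr}\mathfrak g,\hat B)$ at the stated rate.

The recursion (2) descends to $\operatorname{gr}\mathfrak g$. Hence $\hat B$ is determined by $\hat B_1$, and $\frac12\hat B*\hat B=\sum(k-1)\hat B_k$. This says that $P+I$ is the derivation of $\operatorname{gr}\mathfrak g$ acting on $V_k$ by $k$. ∎

In particular, $tR(t)\to\sum(k-1)\dim V_k\le n^2$. By Proposition 2,
$$tR(t)\le n^2\quad\text{for all }t>0\text{ when }\mathfrak g\text{ is nilpotent}.\tag{6}$$

**Proof of Theorem D(2).** Given a Carnot grading and $B_1$, recursion (2) produces tensors with $\operatorname{supp}B_k=V_k$. Their sum is an expanding soliton by the computation above.

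Conversely, let $g$ be a soliton with $\lambda=-1$. By part (1), $P+I$ is a positive definite derivation, so $\mathfrak g$ is nilpotent. Its eigenspace for the eigenvalue $1$ is $\ker P=[\mathfrak g,\mathfrak g]^\perp$, which generates $\mathfrak g$. The eigenspaces therefore form an orthogonal Carnot grading. The identity $P|_{V_k}=(k-1)I$ is exactly (2).

Each such soliton is thus isometrically isomorphic to $(\operatorname{gr}\mathfrak g,\hat B)$, by a map inducing the identity on the abelianisation. So two solitons with the same quotient metric differ by an automorphism. Every quotient metric occurs, which proves the bijection. ∎

## 5. Solvable groups

We first put (1) in triangular form for an arbitrary $\mathfrak g$. Let $\mathfrak m=[\mathfrak g,\operatorname{rad}\mathfrak g]$. Recall that $\mathfrak g/\mathfrak m$ is reductive, and that $\mathfrak m$ acts trivially on every finite-dimensional irreducible $\mathfrak g$-module. Choose ideals
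$$\mathfrak g=I_0\supset I_1=\mathfrak m\supset I_2\supset\dots\supset0$$
with $I_j/I_{j+1}$ irreducible for $j\ge1$. Let $\rho_j$ be the representation of $\mathfrak g/\mathfrak m$ on $I_j/I_{j+1}$. Choose complements $I_j=W_j\oplus I_{j+1}$, and write $B=\sum B^{jk}$ with $B^{jk}\in W_j\otimes\bar W_k$.

**Lemma 4.** *The block $Q=B^{00}$ solves (1) on $\mathfrak g/\mathfrak m$. For $(j,k)\ne(0,0)$,*
$$\dot B^{jk}=(\rho_j\otimes\bar\rho_k)(Q)\,B^{jk}+F^{jk},\tag{7}$$
*where $F^{jk}$ is a quadratic polynomial in the blocks $B^{ab}$ with $a+b<j+k$.*

*Proof.* We have $[W_a,W_b]\subset I_{\max(a,b)}$. If $a,b\ge1$, then $[W_a,W_b]\subset I_{\max(a,b)+1}$. Therefore the $(j,k)$ component of $B*B$ involves only blocks $B^{ab}$ with $a\le j$ and $b\le k$. In that component, $B^{jk}$ is paired only with $B^{00}$. ∎

Now let $\mathfrak g$ be solvable. Then $\mathfrak g/\mathfrak m$ is abelian, so $Q$ is constant. By induction in (7), all entries of $B$ are *exponential polynomials* $\sum p_j(t)e^{a_jt}$, with $p_j$ polynomials and $a_j\in\mathbb C$. In particular $T=\infty$. The exponents need not be real, and we must control the resulting oscillation.

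**Lemma 5.** *Let $f=\sum p_j(t)e^{a_jt}\neq0$, with the $a_j$ distinct and the $p_j$ nonzero. If $f$ has nonnegative Taylor coefficients at $0$, then one exponent $a$ is real and all the others have real part less than $a$.*

*Proof.* This is clear if $f$ is a polynomial. Otherwise $\sum_k f^{(k)}(0)z^k$ is a rational function whose finite poles are exactly the $1/a_j$ with $a_j\ne0$. Pringsheim's theorem says that a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. Thus $a=\max|a_j|$ is an exponent, and the claim follows. ∎

**Proof of Theorem A(2).** Each minor $\Delta_k$ is the squared norm of a fixed alternating tensor in $(\mathfrak g^*)^{\otimes k}$. By Lemma 1, $B(t)^{\otimes k}$ has nonnegative Taylor coefficients, and hence so does $\Delta_k$. Lemma 5 gives
$$\Delta_k=c_kt^{m_k}e^{a_kt}\big(1+O(1/t)\big),\qquad R=\dot\Delta_n/\Delta_n=a_n+O(1/t),$$
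with $c_k>0$ and $a_k$ real. In particular, $\mu_t$ is bounded.

Use the triangular frame. By (5), each structure constant equals
$$F(t)\,t^{-m/2}e^{-at}\big(1+O(1/t)\big)$$
for an exponential polynomial $F$, an integer $m$ and a real number $a$. Write $F=\sum e^{bt}t^lq_{b,l}(t)$, where the $b$ are real and each $q_{b,l}$ is a finite linear combination of functions $e^{i\omega t}$, $\omega\in\mathbb R$.

A nonzero trigonometric polynomial does not tend to zero. Boundedness therefore forces $(b,l)\le(a,m/2)$, in lexicographic order, for every nonzero term. Consequently
$$\mu_t=\nu(t)+O(t^{-1/2})\tag{8}$$
for a vector-valued trigonometric polynomial $\nu$.

Choose $t_k\to\infty$ such that $e^{i\omega t_k}\to1$ for all frequencies $\omega$ of $\nu$. Then $\mu_{t_k+t}\to\nu(t)$ locally uniformly. Hence $\nu$ is a curve of Lie brackets solving (4) in the triangular frame, and $|\nu(t)|^2\equiv a_n$.

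By Proposition 3, $\nu(0)$ is a steady algebraic soliton. Its bracket in the parallel frame is constant, so $\nu(t)\in\mathrm U(n)\cdot\nu(0)$ for every $t$. Now (8) gives
$$\operatorname{dist}\big(\mu_t,\mathrm U(n)\cdot\nu(0)\big)=O(t^{-1/2}).$$

Since $\mathfrak g$ is not nilpotent, some $X$ with $|X|_0=1$ has a nonzero $\operatorname{ad}$-eigenvalue $z$. As $|X|_t\le1$, we have $R(t)\ge|z|^2$. So the limit is non-flat. ∎

## 6. Steady solitons

**Proof of Theorem D(3).** Suppose a paraboloid grading is given. By induction on $p$, the right side of (3) has support $[\mathfrak n,\mathfrak n]\cap\mathfrak n_{\alpha,p}$. It therefore vanishes when $p=|\alpha|^2$, and is positive definite on $\mathfrak n_{\alpha,p}$ otherwise. Thus $B$ is positive definite and (3) holds for all $(\alpha,p)$. Since $B_{\mathfrak a}*B_{\alpha,p}=|\alpha|^2B_{\alpha,p}$, we get $\frac12B*B=\sum pB_{\alpha,p}$. So $P$ is $0$ on $\mathfrak a$ and $p$ on $\mathfrak n_{\alpha,p}$, and this is a derivation.

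Conversely, let $g$ be a steady soliton, so that $P$ is a derivation. Then $\mathfrak a=\ker P=[\mathfrak g,\mathfrak g]^\perp$ is a subalgebra, and hence is abelian. Let $\mathfrak n_p$, $p>0$, be the other eigenspaces of $P$, and let $\mathfrak n$ be their sum. Write $B=B_{\mathfrak a}+\sum S_p$ with $S_p\in\mathfrak n_p\otimes\bar{\mathfrak n}_p$, and put $\Phi=B_{\mathfrak a}*(\cdot)$. Then
$$(p-\Phi)S_p=C_p,\qquad C_p:=\tfrac12\sum_{0<q<p}S_q*S_{p-q},\tag{9}$$
and $\operatorname{supp}C_p=[\mathfrak n,\mathfrak n]\cap\mathfrak n_p$.

We show by induction on $p$ that $\mathfrak n_p$ is an orthogonal sum of weight spaces for $\mathfrak a$. Let $\mathfrak n_p=\bigoplus V_\alpha$ be the decomposition into generalised weight spaces. By the induction hypothesis, $C_p=\sum C_{\alpha,p}$, where $C_{\alpha,p}\ge0$ is supported on true weight vectors of weight $\alpha$.

Evaluating (9) on a weight covector shows that $|\alpha|^2\le p$ for each weight. The only eigenvalue of $\Phi$ on $V_\alpha\otimes\bar V_\beta$ is $\langle\alpha,\beta\rangle$, which differs from $p$ if $\alpha\ne\beta$. So the off-diagonal blocks of $S_p$ vanish, and the $V_\alpha$ are orthogonal. There are two cases.

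* If $|\alpha|^2<p$, the unique solution of (9) on $V_\alpha\otimes\bar V_\alpha$ is $C_{\alpha,p}/(p-|\alpha|^2)$. Thus $V_\alpha=\operatorname{supp}C_{\alpha,p}$ consists of weight vectors and lies in $[\mathfrak n,\mathfrak n]$.

* If $|\alpha|^2=p$, take a unitary basis $(H_i)$ of $\mathfrak a$, and write $\operatorname{ad}H_i|_{V_\alpha}=\alpha(H_i)I+N_i$ with $N_i$ nilpotent. Taking the trace of (9) over $V_\alpha$ gives $\sum\|N_i\|^2+\operatorname{tr}_gC_{\alpha,p}=0$. Hence all $N_i$ and $C_{\alpha,p}$ vanish.

This completes the induction. It also shows that the spaces $\mathfrak n_{\alpha,p}=V_\alpha$ form a paraboloid grading and that (3) holds. ∎

**Examples.**

1. A nilpotent algebra without a Carnot grading has no left-invariant soliton. Indeed, (6) excludes non-flat solitons with $\lambda\ge0$.

2. The unitary brackets $[e_1,e_2]=ae_5$, $[e_3,e_4]=be_5$, with $a\ge b>0$, are all expanding solitons on the same Heisenberg group. The ratio $a/b$ is detected by the Ricci eigenvalues. So uniqueness up to homothety, proved in [S1] for almost-abelian groups, fails already for 2-step nilpotent groups.

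3. Every Borel subalgebra of a semisimple algebra has a steady soliton. Give the Cartan subalgebra its standard Hermitian metric and put $p(\alpha)=2\langle\varrho,\alpha\rangle$, where $\varrho$ is the half-sum of the positive roots. Then $p(\alpha)=|\alpha|^2\langle\varrho,\alpha^\vee\rangle\ge|\alpha|^2$, with equality exactly for the simple roots.

## 7. The Type I estimate

Non-flat steady solitons exist, so a blow-up argument alone cannot exclude Type II singularities. We must show that a solution cannot drift through steady solitons of ever larger curvature.

For a metric Lie algebra, define
$$r=\max_{|X|\le1}\big(\text{spectral radius of }\operatorname{ad}X\big).$$
This is continuous and homogeneous of degree one in the bracket, and $r^2\le R$. By Engel's theorem it vanishes exactly on nilpotent algebras. Along the flow $r(t)$ is nondecreasing, because the unit balls increase.

The *roots* of a solvable algebra are the diagonal entries of its adjoint representation in a triangular form. They are closed 1-forms, they include $0$, and $r$ is the largest of their norms.

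**Lemma 6.** *Every solution satisfies $R(t)\le C(r(t)^2+R(0))$, with $C=C(n)$.*

*Proof.* We first show that $R(t)\le C(r(t)^2+1/t)$. Otherwise there are solutions and times $t_k$ with $t_kR(t_k)\to\infty$ and $r(t_k)^2/R(t_k)\to0$. Proposition 2 gives $R\le2R(t_k)$ on $[t_k/2,t_k]$.

Rescale so that $R(t_k)=1$, and translate $t_k$ to $0$. A subsequence converges to a solution on $(-\infty,0]$ with $R(0)=1$ and $r(0)=0$. Its Lie algebra is nilpotent. Applying (6) from initial times tending to $-\infty$ gives $R(0)=0$, a contradiction.

Finally, $\dot R\le C_nR^2$ gives $R(t)\le2R(0)$ for $t\le c_n/R(0)$. For later times, use the estimate just proved. ∎

**Lemma 7.** *If $\mu$ is a non-solvable Lie bracket on $\mathbb C^n$, then $T$ is uniformly bounded for all Lie brackets near $\mu$.*

*Proof.* Take a basis of $\mathfrak{sl}_2$ with $[e_1,e_2]=e_3$ and its cyclic permutations. If $f:\mathfrak{sl}_2\to\mathfrak g$ is a nonzero homomorphism, then $E=\sum fe_i\otimes\overline{fe_i}$ satisfies $\frac12E*E=E$. Also $B_1\ge\varepsilon E$, where $\varepsilon^{-1}=\sum|fe_i|^2$. By (2), $B_k\ge\varepsilon^kE$. Lemma 1 then gives $T\le\sum|fe_i|^2$.

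By Levi's theorem, $\mu$ admits such a homomorphism $f_0$. It suffices to deform $f_0$ continuously with the bracket. This is the stability theorem of Page–Richardson [PR], whose short proof we recall.

Put $\Omega(f,\nu)(x,y)=\nu(fx,fy)-f[x,y]$. If $\nu$ is a Lie bracket, then $\delta_{f,\nu}\Omega(f,\nu)=0$, where
$$(\delta_{f,\nu}c)(x,y,z)=\sum_{\rm cyc}\big(\nu(fx,c(y,z))-c([x,y],z)\big).$$
Whitehead's lemma gives $H^2(\mathfrak{sl}_2,\mathfrak g)=0$. So at $(f_0,\mu)$, the image of the derivative of $\Omega$ in $f$ is $\ker\delta_{f_0,\mu}$. Let $W$ be a complement of this kernel. The implicit function theorem gives $f_\nu$, continuous in $\nu$, with $f_\mu=f_0$ and $\Omega(f_\nu,\nu)\in W$. For $\nu$ near $\mu$, the map $\delta_{f_\nu,\nu}$ is injective on $W$. Hence $\Omega(f_\nu,\nu)=0$ for nearby Lie brackets. ∎

The next proposition is the main step.

**Proposition 8.** *For every $n$ and $\Lambda$ there is a $K$ with the following property. If a solution has $r(0)=1$, $r(t_*)=2$ and $R\le\Lambda$ on $[0,t_*]$, then $T-t_*\le K$.*

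*Proof.* Suppose there is a sequence of such solutions, on algebras $\mathfrak g_k$, with $T-t_*\to\infty$.

*Step 1: two limits with the same number of roots.* On each solution choose times at which $r=1+j/n$, for $j=0,\dots,n$. After passing to a subsequence, the brackets at these times converge in unitary frames. By Lemma 7, the $n+1$ limits are solvable.

Each limit has between $1$ and $n$ distinct roots. So two of them, say $\nu$ and $\nu'$, have the same number $N$ of distinct roots. Label them so that they arise at times $a_k<b_k$. Then $r(\nu)<r(\nu')$. We obtain a contradiction by showing that their roots have the same norms.

*Step 2: approximate roots.* Let $\alpha_0=0,\alpha_1,\dots,\alpha_{N-1}$ be the roots of $\nu$, with multiplicities $m_i$. Choose a unit vector $H$ such that the numbers $z_i=\alpha_i(H)$ are distinct. The frame at time $a_k$ sends $H$ to an element $H_k\in\mathfrak g_k$, and $|H_k|_t\le1$ for $t\ge a_k$.

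The eigenvalues of $\operatorname{ad}H_k$ converge to the $z_i$. Let $E_i\subset\mathfrak g_k$ be the sum of the generalised eigenspaces for eigenvalues near $z_i$, and let $\Pi_i$ be the spectral projection onto $E_i$. Since $\operatorname{ad}H_k$ is a derivation, for large $k$ we have $[E_i,E_j]\subset E_l$ if $z_i+z_j=z_l$, and $[E_i,E_j]=0$ if there is no such $l$.

Define time-independent 1-forms on $\mathfrak g_k$ by
$$\xi_i(X)=\frac1{m_i}\operatorname{tr}(\Pi_i\operatorname{ad}X).$$
The form $\xi_i$ vanishes on $E_j$ for $j\ne0$, because $\operatorname{ad}E_j$ shifts the grading. It vanishes on $[E_0,E_0]$, because $E_0$ preserves $E_i$ and commutators are traceless. Hence $d\xi_i(E_0,\cdot)=0$, that is,
$$d\xi_i\in\Lambda^2U,\qquad U:=\operatorname{Ann}(E_0)\subset\mathfrak g_k^*.$$

*Step 3: exponential growth of $d\xi_i$.* The transpose of $\operatorname{ad}H_k$ preserves $U$. Its eigenvalues on $U$ are uniformly bounded away from zero, and its operator norm is at most $\sqrt\Lambda$ for $t\in[a_k,b_k]$. Its inverse on $U$ is therefore uniformly bounded. So there is $c>0$, independent of $k$, such that for $\eta\in U$ and $t\in[a_k,b_k]$,
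$$\frac d{dt}|\eta|_t^2=|d\eta|_t^2\ge|\eta\circ\operatorname{ad}H_k|_t^2\ge c|\eta|_t^2.$$
Passing to $\Lambda^2U$ gives $\frac d{dt}|d\xi_i|_t^2\ge2c|d\xi_i|_t^2$. By (1),
$$0\le|\xi_i|_{b_k}^2-|\xi_i|_{a_k}^2=\int_{a_k}^{b_k}|d\xi_i|_t^2\,dt\le\frac1{2c}|d\xi_i|_{b_k}^2.\tag{10}$$
This bound is independent of the length of the interval.

*Step 4: passing to the limit.* Spectral projections onto separated clusters of eigenvalues are continuous. In a solvable algebra they are triangular in any basis that triangularises the adjoint representation, since they are polynomials in an adjoint operator. It follows that $\xi_i\to\alpha_i$ in the frames at time $a_k$.

In the frames at time $b_k$, a subsequence of $H_k$ converges to some $H'$. The operator $\operatorname{ad}_{\nu'}H'$ has the $N$ distinct eigenvalues $z_i$. Since $\nu'$ has exactly $N$ roots, there is exactly one root $\alpha_i'$ with $\alpha_i'(H')=z_i$. As before, $\xi_i\to\alpha_i'$ in these frames.

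Roots are closed, so $|d\xi_i|_{b_k}\to0$. Now (10) gives $|\alpha_i'|=|\alpha_i|$ for all $i$. Thus $r(\nu')=r(\nu)$, a contradiction. ∎

**Proof of Theorem B.** We may assume $R(0)>0$. Since $\frac12B_1*B_1\le R(0)B_1$, recursion (2) gives $B_k\le R(0)^{k-1}B_1$. Hence $T\ge1/R(0)$. Starting the flow at time $t$ gives the lower bound.

For the upper bound, suppose $r(t)^2\ge4R(0)$. Choose $t'\in[0,t)$ with $r(t')=r(t)/2$. By Lemma 6, $R\le5C\,r(t')^2$ on $[t',t]$. After rescaling, Proposition 8 with $\Lambda=5C$ gives $r(t')^2(T-t)\le K$. Thus, in all cases,
$$r(t)^2\le4\max\Big\{R(0),\frac K{T-t}\Big\}.$$
Another application of Lemma 6 finishes the proof. ∎

Now let $G$ act holomorphically and transitively, with discrete kernel, on a complex manifold $M$. The evaluation maps $\mathfrak g\to T_x^{1,0}M$ push $B(t)$ forward to inverse Hermitian metrics on $M$. Ustinovskiy [U] proved that these *induced metrics*, which are generally not homogeneous, solve the positive Hermitian curvature flow.

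**Corollary 9.** *If $T<\infty$, the induced solution on $M$ becomes singular at time $T$, and its Chern curvature and torsion satisfy*
$$\sup_M\big(|\mathrm{Curv}|+|\mathrm{Tor}|^2\big)\le C_n'\Big(R(0)+\frac1{T-t}\Big).$$

*Proof.* The bundle $T^{1,0}M$ is the quotient of the flat bundle $M\times\mathfrak g$ by the bundle of isotropy algebras $\mathfrak g_x$. Up to sign, the second fundamental form is $(X,Y)\mapsto[X,Y](x)$, for $X\perp\mathfrak g_x$ and $Y\in\mathfrak g_x$. The curvature of the quotient is quadratic in this form.

If $X,Y\perp\mathfrak g_x$, their Chern derivatives vanish at $x$, so $\mathrm{Tor}(X,Y)=-[X,Y](x)$. Hence $|\mathrm{Curv}|+|\mathrm{Tor}|^2\le C(n)R$, and Theorem B applies.

By polarisation, the linear map sending a tensor in $\mathfrak g\otimes\bar{\mathfrak g}$ to its evaluation on $M$ is injective. It is then injective after restriction to some finite set of points. Since $B(t)$ is unbounded as $t\to T$, the induced metric degenerates at one of these points. ∎

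## 8. Shrinking solitons

Let $\mathfrak g$ be non-solvable, so that $T<\infty$, and put $\tau=T-t$. In the triangular frame, $\tau^{-1}g_t$ has bracket $\tilde\mu=\sqrt\tau\,\mu_t$. In the variable $s=-\log\tau$, it solves the autonomous equation
$$\frac{d\tilde\mu}{ds}=-\pi\big(P_{\tilde\mu}^\triangle-\tfrac12I\big)\tilde\mu.\tag{11}$$
By Theorem B, $\tilde\mu$ is bounded and $|\tilde\mu|\ge1$. At a fixed point of (11), $D=P^\triangle-\frac12I$ is a derivation and $P=I+D+D^*$. So fixed points are shrinking solitons.

Recall that $Q$ is the solution on the reductive quotient $\mathfrak g/\mathfrak m=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z$ is central and $\mathfrak s$ is semisimple. Call a tensor *real* if it equals $\sum x_i\otimes\bar x_i$ with all $x_i$ in one compact real form of $\mathfrak s$.

**Proposition 10.** *Suppose that $Q-E/\tau$ extends holomorphically across $\tau=0$ for some real tensor $E$. Then $\tilde\mu$ converges to a non-flat shrinking soliton.*

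*Proof.* Let $\mathcal R$ be the ring of finite sums of germs $\tau^a(\log\tau)^lh(\tau)$, where $a\in\mathbb R$, $l\in\mathbb Z_{\ge0}$ and $h$ is holomorphic at $0$. It is closed under integration. Each nonzero element is asymptotic to some $c\,\tau^a(\log\tau)^l$ with $c\ne0$.

For inner products invariant under the compact form, the operators $\rho_j(x_i)$ are skew-Hermitian. Hence $(\rho_j\otimes\bar\rho_k)(E)$ is Hermitian. The homogeneous part of (7) therefore has a regular singularity with real exponents. By Frobenius theory, a fundamental matrix and its inverse have entries in $\mathcal R$. Variation of constants and induction show that all entries of $B$ lie in $\mathcal R$.

By (5), each component of $\tilde\mu$ is either zero or asymptotic to $c\,\tau^a|\log\tau|^b$, with $a,b$ real. Being bounded, it converges. The limit of a convergent trajectory of (11) is a fixed point, and it has norm at least one. ∎

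Write $\mathfrak s=\bigoplus\mathfrak s_i$ as a sum of simple ideals. The product $*$ acts separately on each block $Q^{ij}\in\mathfrak s_i\otimes\bar{\mathfrak s}_j$, and the blocks of $Q$ involving $\mathfrak z$ are constant.

**Lemma 11.** *For $i\ne j$, the block $Q^{ij}$ is holomorphic at $T$.*

*Proof.* Multiply all off-diagonal blocks of $Q(0)$ by $\theta^{-1}$, with $\theta<1$ close enough to $1$ to preserve positivity. In recursion (2), this multiplies $Q_k^{ij}$ by $\theta^{-k}$ and leaves $Q_k^{ii}$ unchanged. Positivity of the new coefficients gives
$$\|Q_k^{ij}\|\le\theta^k\|Q_k^{ii}\|^{1/2}\|Q_k^{jj}\|^{1/2}.$$
So the series for $Q^{ij}$ has radius of convergence at least $T/\theta>T$. ∎

**Proof of Theorem C(1).** Identify $\mathfrak s_i$ with $\mathbb C^3$ under the cross product. By Takagi factorisation, there is a basis that is orthogonal for the quotient metric and orthonormal for the standard bilinear form. After a sign change, it satisfies $[e_1,e_2]=e_3$ and its cyclic permutations. In this basis $Q^{ii}=\operatorname{diag}(x,y,z)$, where
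$$\dot x=yz,\qquad\dot y=zx,\qquad\dot z=xy.$$

The differences $a=y^2-x^2$ and $b=z^2-x^2$ are constant. So either this block is holomorphic at $T$, or $x,y,z$ all tend to infinity. In the second case, $w=1/x$ solves
$$\dot w=-\sqrt{(1+aw^2)(1+bw^2)},\qquad w(T)=0.$$
Hence $x-1/\tau$ is holomorphic, and the same holds for $y$ and $z$. The coefficient of $1/\tau$ is $\sum e_j\otimes\bar e_j$, which is real because the $e_j$ span a copy of $\mathfrak{su}(2)$. Lemma 11 and Proposition 10 give convergence.

Every other complex simple Lie algebra has dimension at least eight, which proves the last assertion. ∎

**Proof of Theorem C(2).** Let $\mathfrak k_i$ be the given compact form of $\mathfrak s_i$, equipped with an invariant inner product. The block $X=Q^{ii}$ stays in $S^2\mathfrak k_i$, where the trilinear form $\langle X*Y,Z\rangle$ is symmetric. As for Hamilton's curvature ODE, it follows that $\dot X=\nabla F$, with $F=\frac16\langle X*X,X\rangle$.

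Thus $(|X|^2)'=6F$ and $(|X|^2)''=6|\dot X|^2$, which give
$$(|X|^{-1})''=3|X|^{-5}\big(\langle X,\dot X\rangle^2-|X|^2|\dot X|^2\big)\le0.$$
A positive concave function on $[0,T)$ is at least a positive multiple of $\tau$. So $Y=\tau X$ is bounded. In the variable $s$, it follows the gradient flow of the polynomial $F(Y)-\frac12|Y|^2$. By Łojasiewicz's theorem, a bounded trajectory of an analytic gradient flow converges to a critical point. Together with Lemma 11, this yields
$$\tau Q\to E,\qquad\tfrac12E*E=E,\qquad E\text{ real}.$$
The support $\mathfrak s'$ of $E$ is the complexification of a perfect subalgebra of $\bigoplus\mathfrak k_i$. Hence $\mathfrak s'$ is semisimple, and $E$ is real as a tensor on $\mathfrak s'$.

Let $\mathcal K$ be the set of limit points of $\tilde\mu$. It is nonempty, compact, invariant under (11), and does not contain $0$. Take $\nu=\lim\tilde\mu(t_k)\in\mathcal K$. By these properties of $\mathcal K$, the unnormalised solution starting at $\nu$ has lifespan exactly $1$.

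Compose the unitary frames of $\tau_k^{-1}g_{t_k}$ with the projection to $\mathfrak g/\mathfrak m$. The resulting homomorphisms $f_k$ satisfy $f_kf_k^*=\tau_kQ(t_k)\to E$. A subsequence therefore converges to a surjective homomorphism
$$f:(\mathbb C^n,\nu)\to\mathfrak s',\qquad ff^*=E.$$
For $v\in\ker f$, the characteristic polynomial of $\operatorname{ad}_\nu v$ is
$$\lim_k\prod_j\det\big(z-\rho_j(f_kv)\big)=z^n.$$
So $\ker f$ is a nilpotent ideal with semisimple quotient. It is therefore the radical of $\nu$.

On its semisimple quotient, the solution starting at $\nu$ is thus exactly $E/(1-t)$. Proposition 10 applies to this solution, so its trajectory under (11) converges to a non-flat shrinking soliton. Since $\mathcal K$ is closed and invariant, that soliton lies in $\mathcal K$. ∎
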